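# Sharp concentration for semilinear elliptic equations with a shrinking self-focusing core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackermann and Szulkin proved that solutions of $-\Delta u+V_nu=Q_n|u|^{p-2}u$ concentrate in $H^1$, and in $L^q$ for $q>N(p-2)/2$, when the set $\{Q_n>0\}$ shrinks to a point. Under weaker hypotheses we determine exactly which $L^q$-norms concentrate, do the same for the $L^q$-norms of the gradient with $q\le2$, and find the optimal rates. This settles their question on $L^2$-concentration for $N=2$, $p=4$: it holds for all positive solutions, and it can fail for sign-changing ones, even when $Q_n=\pm1$. For ground states the results extend to infinitely many cores, which answers three questions of Clapp, Saldaña and Szulkin.

## 1. Introduction

Let $N\ge1$ and $2<p<2^*$, where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ otherwise. Put $g(t)=|t|^{p-2}t$ and $B_s=B_s(0)$. On a domain $\Omega\supset B_{R_0}$ in $\mathbb R^N$ consider
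$$-\Delta u+V_nu=Q_n\,g(u),\qquad u\in H^1_0(\Omega).\tag{$P_n$}$$
We assume that, for some $K>0$ and some sequence $r_n\to0^+$:

- **(V)** $|V_n|\le K$, and $\|v\|_n^2:=\int(|\nabla v|^2+V_nv^2)\ge K^{-1}\|v\|_{H^1}^2$ on $H_0^1(\Omega)$.
- **(Q)** $|Q_n|\le K$, and $Q_n\le0$ outside $B_{r_n}$. For each $\varepsilon>0$ there is $\delta_\varepsilon>0$ such that $Q_n\le-\delta_\varepsilon$ on $B_{R_0}\setminus B_\varepsilon$ for large $n$.

For large $n$ these follow from the hypotheses (A1), (A2) of [1]; see [1, Proposition 2.1]. We require neither a sign condition on $V_n$ nor convergence of $V_n$. The domain may also depend on $n$, provided it contains $B_{R_0}$. For rates we use a uniform version of (Q):

- **(U)** $Q_n\le-\delta$ on $B_{R_0}\setminus B_{r_n}$, with $\delta>0$ fixed.

A *ground state* is a solution minimizing $\|v\|_n^2/(\int Q_n|v|^p)^{2/p}$ among functions with $\int Q_n|v|^p>0$. Ground states have constant sign, and we take them positive.

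Write $|\cdot|_{q,A}$ for the norm of $L^q(A)$, omitting $A$ if $A=\Omega$. Call $(j,q)$ *admissible* if $j=0$, $1\le q\le\infty$, or $j=1$, $1\le q\le2$. A sequence of nontrivial solutions *concentrates* for $(j,q)$ if
$$\Theta_n:=\frac{|\nabla^ju_n|_{q,\Omega\setminus B_\varepsilon}}{|\nabla^ju_n|_q}\longrightarrow0\qquad\text{for every }\varepsilon>0 .$$

### Previous results

Ackermann and Szulkin [1] proved that all nontrivial solutions concentrate in $H^1$ and $L^p$. When the potential has a positive lower bound near infinity, they proved $L^q$-concentration for $q>N(p-2)/2$. They reached $q=N(p-2)/2$ only under uniform negativity of $Q_n$, with $N\ge3$ and $p\ge\frac{2N-2}{N-2}$. They explicitly left open the physically relevant case $N=2$, $p=4$, $q=2$. For finitely many cores they showed that ground states concentrate in $H^1$ at a single core.

For $N\ge3$ and a self-similar core, Fang and Wang [6] found the rescaled limit of ground states. Clapp, Hernández-Santamaría and Saldaña [3] extended this to cores of arbitrary shape and to least energy nodal solutions, and bounded the decay of the limit profiles. Systems are treated in [4]. For a periodic array of cores, Clapp, Saldaña and Szulkin [5] proved local concentration and left global concentration open. To my knowledge, the range of $q$ in [1] has not been enlarged, and no optimal rates were known in its generality.

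### New results

Set
$$a=\frac2{p-2},\qquad b=\max\{a,N-2\},\qquad \kappa=b+j-\frac Nq .$$
Let $\sigma=a/2$ if $a=N-2$, and $\sigma=0$ otherwise. Subcriticality means $ap=2a+2>N$. Define
$$\omega(r)=\begin{cases}r^{\kappa}|\log r|^{-\sigma},&\kappa>0,\\ |\log r|^{-\max\{\sigma,1/q\}},&\kappa=0,\\ 1,&\kappa<0,\end{cases}\qquad \Phi_r(s)=r^{-a}\Big(1+\frac sr\Big)^{-b}\Big[\log\Big(2+\frac sr\Big)\Big]^{-\sigma}.$$
An admissible pair is *exceptional* if $\kappa=0$, $N\ge2$ and $a>N-2$.

All estimates are for large $n$. Constants are independent of $n$, but may depend on $\varepsilon$ and $(j,q)$.

**Theorem 1 (concentration).** *Assume (V), (Q), and let $u_n\ne0$ solve $(P_n)$. Let $(j,q)$ be admissible with $\kappa\ge0$. If the pair is exceptional, assume also that $u_n>0$. Then $\Theta_n\to0$. If (U) holds, then*
$$\Theta_n\le C\,\omega(r_n),\qquad |\nabla^ju_n|_{q,\Omega\setminus B_\varepsilon}\le C\,r_n^{\,b-a}|\log r_n|^{-\sigma}.$$

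**Theorem 2 (the range and the rates are optimal).** *Assume (V), (Q), (U), and that $Q_n\ge\delta$ on some ball of radius $\delta r_n$. Let $u_n$ be ground states. Then $u_n(x)\asymp\Phi_{r_n}(|x|)$ in a fixed ball around $0$. For every admissible pair and all sufficiently small $\varepsilon$,*
$$\Theta_n\asymp\omega(r_n).$$
*If moreover $a>N-2$ and $Q_n=-1$ on $B_{R_0}\setminus B_{r_n}$, then*
$$\int_\Omega u_n^{N/a}=|S^{N-1}|\,\big(a(a+2-N)\big)^{N/2}\,|\log r_n|+O(1).\tag{1}$$

**Theorem 3 (positivity cannot be dropped).** *Let $(j,q)$ be exceptional, $\Omega=\mathbb R^N$ and $V_n=1$. There are finite unions of boxes $E_n\subset B_{1/n}$, and solutions $u_n$ of $(P_n)$ with $Q_n=1$ on $E_n$ and $Q_n=-1$ elsewhere, such that*
$$|\nabla^ju_n|_q\le C,\qquad|\nabla^ju_n|_{q,\mathbb R^N\setminus B_1}\ge 1/C .$$

These theorems give a complete classification, both under our hypotheses and under those of [1]. For $j=0$ the threshold is
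$$q_*=\frac Nb=\min\Big\{\frac{N(p-2)}2,\ \frac N{(N-2)_+}\Big\}.$$

| Is $L^q$-concentration guaranteed? | $q>q_*$ | $q=q_*$ | $q<q_*$ |
|---|---|---|---|
| positive solutions | yes | yes | no |
| all nontrivial solutions | yes | iff $N=1$, or $N\ge3$ and $p\ge\frac{2N-2}{N-2}$ | no |

The same table holds for gradients, with threshold $N/(b+1)<2$.

For example, if $N\ge4$ then all solutions concentrate in $L^2$ for every subcritical $p$. If $N=2$ and $p=4$, the pair $(0,2)$ is exceptional. So the question of [1] has answer yes for positive solutions and no in general, and (1) reads $\int u_n^2=2\pi|\log r_n|+O(1)$. The shape of $E_n$ in Theorem 3 varies with $n$; we do not claim a counterexample in which $E_n$ is a ball.

For the last result, let $Z$ be a finite or infinite set such that the balls $B_{R_0}(z)$, $z\in Z$, are disjoint and contained in $\Omega$. Let (Q$_Z$) and (U$_Z$) be the conditions (Q) and (U) with each $B_s$ replaced by $\bigcup_{z\in Z}B_s(z)$.

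**Theorem 4 (many cores).** *Let $u_n$ be ground states. With (Q$_Z$), (U$_Z$) in place of (Q), (U), Theorems 1 and 2 hold for the translates $u_n(z_n+\cdot)$, for suitable $z_n\in Z$.*

*In particular, let $\Omega=\mathbb R^N$, $V_n=1$, $Z=\mathbb Z^N$, and let $Q_n=1$ on $\bigcup_zB_{r_n}(z)$ and $Q_n=-1$ elsewhere. Then:*

1. *$u_n$ concentrates globally at $z_n$ in $H^1$ and $L^p$.*
2. *$|u_n|_{p,\mathbb R^N\setminus B_\varepsilon(z_n)}\to0$ if $N\ge3$ and $p\ge\frac{2N-2}{N-2}$.*
3. *Along a subsequence, $U_n=r_n^au_n(z_n+r_n\,\cdot)$ satisfies $|\nabla(U_n-U)|_2+|U_n-U|_p\to0$, where $U>0$ solves $-\Delta U=(2\cdot\mathbf 1_{B_1}-1)U^{p-1}$.*

Items 1–3 answer the three problems on least energy solutions in [5, §4].

**Methods.** We use the classical estimates of Keller and Osserman [8, 9] and of Agmon [2]. Comparison with solutions of the absorption equation already appears in [1], and the three regimes in $\Phi_r$ are familiar from Véron's work [10]. Section 5 borrows the chattering idea from optimal control. Section 6 uses the standard principle that the Morse index limits the number of peaks.

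## 2. Basic estimates

Assume (V), (Q), and let $u_n\neq0$ be solutions, extended by zero. Since $p$ is subcritical, standard regularity theory [7] gives $u_n\in L^\infty\cap C^1(\Omega)$. Testing with $\varphi u_n/(u_n^2+\eta^2)^{1/2}$, where $\varphi\ge0$, and letting $\eta\to0$ gives Kato's inequality
$$-\Delta|u_n|+V_n|u_n|\le Q_n|u_n|^{p-1}\quad\text{weakly in }\mathbb R^N.\tag{2}$$
For bounded Lipschitz $\zeta$, testing with $\zeta^2u_n$ gives
$$\|\zeta u_n\|_n^2=\int Q_n\zeta^2|u_n|^p+\int|\nabla\zeta|^2u_n^2.\tag{3}$$

Suppose $Q_n\le-\delta$ on $B_d(x)\subset\Omega$, with $d\le1$. Then $v=(|u_n|-(2K/\delta)^{a/2})_+$ satisfies $\Delta v\ge\frac\delta2v^{p-1}$ there. The Keller–Osserman bound $v(x)\le C_\delta d^{-a}$ yields
$$|u_n(x)|\le C_\delta\,d^{-a}.\tag{4}$$

Put $P=a(a+2-N)$. Fix $R\le\frac14\min\{1,R_0\}$ so small that $-\Delta-K$ is coercive on $H_0^1(B_{2R})$, that $8KR^{3/2}\le1$, and, if $a>N-2$, that $KR^2\le P/2$. The comparison principle then holds on subdomains of $B_{2R}$ for $v\mapsto-\Delta v+Wv+\lambda g(v)$, whenever $|W|\le K$ and $\lambda\ge0$. Under (U), estimate (4) gives
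$$|u_n(x)|\le C|x|^{-a}\qquad(2r_n\le|x|\le R).\tag{5}$$

For $0<\varepsilon\le R$ define
$$\tau_n=\tau_n(\varepsilon)=\int_{B_{2\varepsilon}\setminus B_{\varepsilon/8}}|u_n|,\qquad m_n(s)=s^{-N}\int_{B_{2s}\setminus B_s}|u_n| .$$
By (Q) and (4), $\tau_n\le C$.

**Lemma 5 (the tail).**

*(a) $|\nabla^ju_n|_{q,\Omega\setminus B_\varepsilon}\le C\tau_n$ for every admissible pair, and also for $j=0$, $0<q<1$.*

*(b) $m_n(s)\ge c\,\tau_ns^{2-N}$ for $r_n\le s\le\varepsilon/16$, with $c$ independent of $s$.*

*Proof.* (a) Outside $B_{r_n}$ we have $-\Delta|u_n|\le K|u_n|$. Local boundedness of subsolutions gives $|u_n|\le C\tau_n$ on $A=B_{\varepsilon/2}\setminus B_{\varepsilon/4}$.

Take a smooth cutoff $\chi$ equal to $0$ on $B_{\varepsilon/4}$ and to $1$ outside $B_{\varepsilon/2}$. Use (3) with $\zeta=\chi e^{\theta\min\{|x|,k\}}$, where $\theta^2=1/(4K)$:
$$K^{-1}\|\zeta u_n\|_{H^1}^2\le2\theta^2\int\zeta^2u_n^2+C\int_Au_n^2 .$$
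Absorbing the first term on the right and letting $k\to\infty$, we get
$$\int_{\Omega\setminus B_{\varepsilon/2}}e^{2\theta|x|}\big(|\nabla u_n|^2+u_n^2\big)\le C\int_Au_n^2 .\tag{6}$$
Hölder's inequality gives the claim for $q\le2$. Local boundedness on the balls $B_{\varepsilon/2}(x)$, $|x|\ge\varepsilon$, gives it for $q=\infty$. Interpolation gives the rest.

(b) Let $h\in H_0^1(\Omega)$ solve $-\Delta h+V_nh=\mathbf 1_{B_{2\varepsilon}\setminus B_{\varepsilon/8}}$. By (V), $h\ge0$ and $\|h\|_{H^1}\le C$. Interior estimates give $\|h\|_{C^1(B_R)}\le C$.

Take a cutoff $\chi\ge0$ equal to $0$ on $B_s$ and to $1$ outside $B_{2s}$, with $s|\nabla\chi|+s^2|\Delta\chi|\le C$. Testing (2) with $\chi h$ gives
$$0\ge\tau_n-\int|u_n|\,(2\nabla\chi\cdot\nabla h+h\Delta\chi)\ge\tau_n-Cs^{N-2}m_n(s).\qquad\square$$

Write $M_n=|u_n|_\infty=\rho_n^{-a}$.

**Lemma 6 (the peak).** *We have $\rho_n\to0$. There are points $x_n\to0$ and a constant $c_0>0$ such that $|u_n(x_n)|=M_n$ and $|u_n|\ge M_n/2$ on $B_{c_0\rho_n}(x_n)$. Under (U), $\rho_n+|x_n|\le Cr_n$, and $|u_n|\le M_n/4$ outside $B_{Cr_n}$.*

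*Proof.* By the equation and the Hölder and Sobolev inequalities,
$$K^{-1}\|u_n\|_{H^1}^2\le KM_n^{p-2}\int_{B_{r_n}}u_n^2\le CM_n^{p-2}r_n^{N(1-2/p)}\|u_n\|_{H^1}^2 .$$
So $M_n\to\infty$. By Lemma 5(a), the maximum is attained at points $x_n\to0$.

The functions $v_n(y)=u_n(x_n+\rho_ny)/u_n(x_n)$ satisfy $|v_n|\le v_n(0)=1$ and $|\Delta v_n|\le C$ on $B_2$. They are therefore uniformly Lipschitz on $B_1$, which gives $c_0$.

Assume (U), and suppose $r_n/\rho_n\to0$ along a subsequence. On $B_{c_0}$ we have $\Delta v_n\ge\delta2^{1-p}-o(1)$ outside a set whose measure tends to $0$. A uniform limit $v$ then satisfies $\Delta v\ge\delta2^{1-p}$ and has a maximum at $0$, which is impossible. Hence $\rho_n\le Cr_n$. The remaining claims follow from (5) and Lemma 5(a). $\square$

**Lemma 7 (barriers).** *For $0<r<R/4$ there are positive radial functions $\psi_\pm\asymp\Phi_r$ on $2r\le s=|x|\le R$ such that $s^b\psi_-$ is nonincreasing and*
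$$\Delta\psi_++K\psi_+\le C\psi_+^{p-1},\qquad\Delta\psi_--K\psi_-\ge c\,\psi_-^{p-1}.$$
*The constants do not depend on $r$.*

*Proof.* If $a>N-2$, take $\psi_\pm=s^{-a}$. Then $\Delta\psi_\pm=Ps^{-2}\psi_\pm=P\psi_\pm^{p-1}$, and $KR^2\le P/2$ gives the claim.

Otherwise $N\ge3$ and $b=N-2$. Put $y=s/r$ and define $\psi$ as follows.

- If $a<b$, let $\eta=b(p-2)-2>0$ and $\psi=r^{-a}(y^{-b}+y^{-b-\eta})$. Then $\Delta\psi=\eta(b+\eta)(r^{-a}y^{-b})^{p-1}$.
- If $a=b$, let $\psi=s^{-a}(\log y)^{-\sigma}$. Then $\Delta\psi=\sigma\big(a+\frac{\sigma+1}{\log y}\big)\psi^{p-1}$.

In both cases $\psi\asymp\Phi_r$, $\Delta\psi\asymp\psi^{p-1}$ and $s\psi'\le-(N-2)\psi$. Hence
$$\Delta(\sqrt s\,\psi)-\sqrt s\,\Delta\psi=s^{-3/2}\big(s\psi'+\tfrac12(N-\tfrac32)\psi\big)\le-\tfrac14s^{-3/2}\psi\le-2K\psi .$$
So $\psi_\pm=(1\pm\sqrt s)\psi$ have the required properties. $\square$

**Lemma 8 (pointwise bounds).**

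*(a) Under (U), $|u_n(x)|\le C\Phi_{r_n}(|x|)$ for $2r_n\le|x|\le R$. In particular, $\tau_n\le Cr_n^{b-a}|\log r_n|^{-\sigma}$ for $\varepsilon\le R/2$.*

*(b) If $u_n>0$, then $u_n(x)\ge c\,\Phi_{\rho_n}(|x-x_n|)$ for $|x-x_n|\le R/2$.*

*Proof.* (a) For $a>N-2$ this is (5). Otherwise $N\ge3$. Put $\tau=\tau_n(R)$ and use Lemma 7 with $r=r_n$. For a large constant $A$, the function
$$w=A\psi_++A\tau(2R^2-|x|^2)$$
satisfies $-\Delta w-Kw+\delta w^{p-1}\ge0$. It dominates $|u_n|$ on $|x|=2r_n$ by (5), and on $|x|=R$ by Lemma 5(a). By comparison, $|u_n|\le C(\Phi_{r_n}+\tau)$ between these spheres.

Lemma 5(b) now gives $\tau\le Cs^{N-2}(\Phi_{r_n}(s)+\tau)$ for $2r_n\le s\le R/16$. Fix $s$ with $Cs^{N-2}\le\frac12$. Then $\tau\le\Phi_{r_n}(s)\le C\Phi_{r_n}(R)$, which proves (a).

(b) Use Lemma 7 with $r=c_0\rho_n/2$, and put
$$w=\lambda\big(\psi_-(|x-x_n|)-\psi_-(R)\big)\qquad\text{for }c_0\rho_n\le|x-x_n|\le R.$$
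For a small fixed $\lambda>0$,
$$-\Delta w+Kw+Kw^{p-1}\le0\le-\Delta u_n+Ku_n+Ku_n^{p-1},$$
and $w\le M_n/2\le u_n$ on the inner sphere. On the outer sphere $w=0$. Hence $u_n\ge w$. Since $\psi_-(R)\le2^{-b}\psi_-(s)$ for $s\le R/2$, the claim follows outside $B_{c_0\rho_n}(x_n)$. Inside that ball it follows from Lemma 6. $\square$

## 3. Proof of Theorem 1

We may assume $\varepsilon\le R/2$. Put $I_n=|\nabla^ju_n|_q$ and $T_n=|\log r_n|$. The last estimate of the theorem follows from Lemmas 5(a) and 8(a). Since $\Theta_n\le C\tau_n/I_n$, it remains to bound $I_n$ from below.

**A bound from the peak.** Suppose $a+j-N/q\ge0$. The function $v=(|u_n|-M_n/4)_+$ is supported in $\overline B_{L_n}$, where we take $L_n=R$ in general and $L_n=Cr_n$ under (U). Choose an exponent $\nu$ as follows:

- if $j=0$, let $\nu=N/q$;
- if $j=1$ and $a+1>N/q$, take $\max\{0,N/q-1\}<\nu<\min\{a,N\}$;
- if $j=1$ and $a+1=N/q$, let $\nu=a$.

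Lemma 6 gives $|v|_{N/\nu}\ge c\rho_n^{\nu-a}$. Using Sobolev's inequality on $B_{L_n}$ when $j=1$, we obtain
$$I_n\ge cL_n^{N/q-j-\nu}|v|_{N/\nu}\ge cL_n^{N/q-j-a}(L_n/\rho_n)^{a-\nu}.\tag{7}$$
Thus $I_n\to\infty$ if $a+j>N/q$. Under (U), $I_n\ge cr_n^{N/q-j-a}$.

**Case 1: $a>N-2$ and $\kappa>0$.** The assertions follow from (7) and $\tau_n\le C$.

**Case 2: $a\le N-2$.** Here $N\ge3$. We have $I_n\ge c\,\big||x|^{-j}u_n\big|_q$, by Hardy's inequality if $j=1$. For $s=2^kr_n\le\varepsilon/16$ with $k\ge0$, Hölder's inequality and Lemma 5(b) give
$$\big||x|^{-j}u_n\big|_{q,B_{2s}\setminus B_s}\ge cs^{N/q-j}m_n(s)\ge c\,\tau_ns^{-\kappa}.$$
Taking $k=0$ gives $\Theta_n\le Cr_n^\kappa$. If $\kappa=0$, summing the $q$-th powers over $k$ gives $\Theta_n\le CT_n^{-1/q}$. If $a=N-2$ and (U) holds, then (7) and Lemma 8(a) also give $\Theta_n\le Cr_n^\kappa T_n^{-\sigma}$. Together these bounds prove the assertions.

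**Case 3: $a>N-2$ and $\kappa=0$.** Now $q=N/(a+j)$. By Lemma 6 it suffices to show
$$I_n^q\ge c\,|\log\rho_n|.\tag{8}$$

If $N\ge2$, then $u_n>0$ by assumption. When $j=1$ we have $q<N$, so Hardy's inequality centred at $x_n$ applies. For either value of $j$, Lemma 8(b) gives
$$I_n^q\ge c\int|x-x_n|^{-jq}u_n^q\ge c\int_{\rho_n<|y|<R/2}|y|^{-N}\,dy,$$
which proves (8).

If $N=1$, then $j=0$ and $q=(p-2)/2$. The function $\mathcal E=1+(u_n')^2+|u_n|^p$ satisfies
$$|\mathcal E'|\le C|u_n'|\,(|u_n|+|u_n|^{p-1})\le C\,\mathcal E\,(1+|u_n|^q).$$
We have $\mathcal E(x_n)\ge M_n^p$, while $\mathcal E(R)\le C$ by (4) and the equation. Integrating $(\log\mathcal E)'$ from $x_n$ to $R$ gives (8). $\square$

For $(j,q)=(1,2)$ we always have $\kappa>0$, and Lemma 5(a) controls the full $H^1$-norm outside $B_\varepsilon$. So the proof also gives $H^1$-concentration and, under (U),
$$\frac{\|u_n\|^2_{H^1(\Omega\setminus B_\varepsilon)}}{\|u_n\|_{H^1}^2}\le Cr_n^{2b+2-N}|\log r_n|^{-2\sigma}.$$

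## 4. Proof of Theorem 2

A bump function supported in the ball where $Q_n\ge\delta$ shows that the minimal quotient is at most $Cr_n^{N-2-2N/p}$. This minimum equals $\|u_n\|_n^{2-4/p}$. Hence
$$|\nabla u_n|_2^2\le Cr_n^{N-2-2a}.\tag{9}$$
From now on we use only that $u_n$ is a positive solution satisfying (9).

**Pointwise bounds.** Comparing (9) with (7) for $(j,q)=(1,2)$ gives $\rho_n\ge cr_n$. With Lemma 6, this yields $M_n\asymp r_n^{-a}$ and $\rho_n+|x-x_n|\asymp r_n+|x|$.

By Lemma 8, $u_n\le C\Phi_{r_n}$ on $B_R$. In particular $|\Delta u_n|\le C(r_n+|x|)^{-2}u_n$ there. Apply interior gradient estimates on balls of radius $(r_n+|x|)/2$, and Lemma 8(b). With $R_1=R/4$ we obtain
$$u_n(x)\asymp\Phi_{r_n}(|x|),\qquad|\nabla u_n(x)|\le C\,\frac{\Phi_{r_n}(|x|)}{r_n+|x|}\qquad(|x|\le R_1).\tag{10}$$

**Rates.** The upper bound for $\Theta_n$ is Theorem 1 if $\kappa\ge0$, and is trivial otherwise.

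For the lower bound, put $\phi_n=r_n^{b-a}T_n^{-\sigma}$. By (10), the numerator of $\Theta_n$ is at least $c\phi_n$ if $j=0$ and $\varepsilon<R_1$.

The same holds for $j=1$ and small $\varepsilon$. Indeed, for large $n$ we have $u_n\ge c\varepsilon^{-b}\phi_n$ on $|x|=\varepsilon$ and $u_n\le C\phi_n$ on $|x|=R_1$, with $c,C$ independent of $\varepsilon$. It then suffices to integrate $\nabla u_n$ along rays.

For the denominator, use (10), Lemmas 5(a) and 8(a), and the substitution $|x|=r_ne^t$:
$$I_n\le C\phi_n+Cr_n^{b-a-\kappa}\,\big\|e^{-\kappa t}(1+t)^{-\sigma}\big\|_{L^q(0,T_n)}.$$
The last norm is of order $1$ if $\kappa>0$, and of order $r_n^\kappa T_n^{-\sigma}$ if $\kappa<0$. If $\kappa=0$ it is of order $T_n^{(1/q-\sigma)_+}$, because then $\sigma q\in\{0,\frac N2,\frac{N(N-2)}{2N-2}\}$, the nonzero values occur only for $N\ge3$, and so $\sigma q\neq1$. In each case $\Theta_n\ge c\,\omega(r_n)$.

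**Proof of (1).** The function $w_0=P^{a/2}s^{-a}$, $s=|x|$, solves $\Delta w_0=w_0^{p-1}$. By (10) we can fix $A$ such that $e^{-2(p-2)A}\le\frac12$ and $e^{-A}\le u_n/w_0\le e^A$ on $2r_n\le s\le R_1$. On this annulus put, for $0<\mu\le1$,
$$h=A\big[(2r_n/s)^\mu+(s/R_1)^\mu\big]\le2A,\qquad w_\pm=w_0e^{\pm h}.$$
Then $w_-\le u_n\le w_+$ on the boundary.

Let a dot denote $s\,d/ds$. We have $|\dot h|\le\mu h$ and $\ddot h=\mu^2h$. Therefore
$$\frac{s^2\Delta w_\pm}{w_\pm}=(-a\pm\dot h)^2+(N-2)(-a\pm\dot h)\pm\ddot h=P+O(\mu h).$$
On the other hand,
$$s^2w_\pm^{p-2}=Pe^{\pm(p-2)h},\qquad\pm\big(e^{\pm(p-2)h}-1\big)\ge\frac h{4A},\qquad s^2|V_n|\le\frac{Ph}{32A}.$$
So for a small fixed $\mu$ we have $\pm(-\Delta w_\pm+V_nw_\pm+w_\pm^{p-1})\ge0$. By comparison, $w_-\le u_n\le w_+$.

Since $\int_{2r_n}^{R_1}h\,ds/s\le2A/\mu$, the annulus contributes $|S^{N-1}|P^{N/2}T_n+O(1)$ to $\int u_n^{N/a}$. The rest of $\Omega$ contributes $O(1)$, by (10) and Lemma 5(a). $\square$

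## 5. Proof of Theorem 3

We superpose a rapidly decaying multipole, whose critical norm stays bounded, and a point source, which survives away from the origin. We then realize the resulting forcing term by a coefficient with values $\pm1$.

Here $N\ge2$, $a>N-2$ and $q=N/(a+j)$. Fix a closed cube $D\subset B_{1/4}$ centred at $0$, as small as we wish. It suffices to construct a solution with core in $D$ that satisfies both bounds, with $C$ independent of $D$.

Let $\Gamma$ and $G$ be the fundamental solutions of $-\Delta$ and $-\Delta+1$. We use the following standard facts.

- $|\nabla^iG(x)|\le C_i|x|^{2-N-i}e^{-|x|/2}$ for $i\ge1$.
- $\lambda^{N-2}G(\lambda\,\cdot)-c_\lambda\to\Gamma$ in $L^1_{\rm loc}$ as $\lambda\to0$, for suitable constants $c_\lambda$.
- $G\in L^{p-1}$ and $\nabla^jG\in L^q$. Both hold because $a>N-2$.

For bounded $f$ supported in $D$, let $\mathcal Sf\in H^1(\mathbb R^N)$ be the unique solution of
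$$-\Delta u+u+\mathbf 1_{D^c}\,g(u)=f.$$
It minimizes a strictly convex functional. Monotonicity of $g$ gives
$$\|\mathcal Sf-\mathcal Sf'\|_{H^1}\le\|f-f'\|_{H^{-1}},\qquad|\mathcal Sf|_\infty\le|f|_\infty.\tag{11}$$
By interior estimates, the Lipschitz constant of $\mathcal Sf$ is bounded in terms of $|f|_\infty$.

**Step 1: the multipole.** Fix an integer $k\ge1$ with $N-2+k>a$, and set
$$F=A\sum_{i=0}^k(-1)^i\binom ki\mathbf 1_{B_\beta(ie_1)},\qquad H=\Gamma*F .$$
As $F$ is a $k$-th finite difference, its moments of order less than $k$ vanish.

For small $\beta$, the $i$-th term contributes at least $A|B_\beta|\Gamma(2\beta)$ to $(-1)^iH$ on $\overline B_\beta(ie_1)$. The other terms contribute $O(A|B_\beta|)$. Since $N\ge2$, $\Gamma(2\beta)\to\infty$ as $\beta\to0$. So we can fix $\beta<\frac14$ such that $H\ne0$ on $\operatorname{supp}F$. Since $p>2$, we can then fix $A$ so large that
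$$|F|\le\tfrac14|H|^{p-1}\quad\text{on }\operatorname{supp}F.\tag{12}$$

Let $F_\lambda=\lambda^{-a-2}F(\cdot/\lambda)$ and $H_\lambda=G*F_\lambda$. Because $\int F=0$, we have $\lambda^aH_\lambda(\lambda\,\cdot)\to H$ locally uniformly. Moreover,
$$|\nabla^iH_\lambda(x)|\le C\lambda^{-a-i}(1+|x|/\lambda)^{2-N-k-i}e^{-|x|/4}\qquad(i=0,1).$$
For $|x|\le2(k+1)\lambda$ this follows from the convergence just stated and the bound on $\nabla G$. For larger $|x|$ it follows from Taylor's formula and the vanishing moments.

Since $N-2+k>a$ and $q=N/(a+j)$, we conclude that $|\nabla^jH_\lambda|_q\le C$. Also, $H_\lambda$ and $\nabla H_\lambda$ tend to $0$ in $L^s(D^c)$ for every $1\le s\le\infty$.

**Step 2: the point source.** Let $\delta_\lambda=\mathbf 1_{B_{\lambda\beta}}/|B_{\lambda\beta}|$. For $\gamma>0$ and small $\lambda$ put
$$f=F_\lambda+\gamma\delta_\lambda,\qquad\bar u=G*f=H_\lambda+\gamma\,G*\delta_\lambda,\qquad u=\mathcal Sf .$$
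The difference $w=u-\bar u$ solves $-\Delta w+w+\mathbf 1_{D^c}g(u)=0$.

Write $g(u)=(g(u)-g(\bar u))+g(\bar u)$, test with $w/(w^2+\eta^2)^{1/2}$, and let $\eta\to0$. This gives $|g(u)-g(\bar u)|_{1,D^c}\le|g(\bar u)|_{1,D^c}$. Testing instead with $(\pm w-|\bar u|_{\infty,D^c})_+$ gives $|w|_\infty\le|\bar u|_{\infty,D^c}$. The latter stays bounded as $\lambda\to0$.

Since $w=-G*(\mathbf 1_{D^c}g(u))$, Young's inequality gives
$$\limsup_{\lambda\to0}|\nabla^jw|_q\le2\gamma^{p-1}|G|_{p-1}^{p-1}\,|\nabla^jG|_q .$$
Fix $\gamma$, independently of $D$, so that the right side is at most $\frac\gamma2|\nabla^jG|_{q,B_1^c}$. Note that $\nabla^jG*\delta_\lambda\to\nabla^jG$ in $L^q$. So for all small $\lambda$,
$$|\nabla^ju|_q\le C,\qquad|\nabla^ju|_{q,B_1^c}\ge\tfrac\gamma4|\nabla^jG|_{q,B_1^c},\tag{13}$$
with $C$ independent of $D$.

As $a>N-2$ and $a>0$, we have $|\delta_\lambda|_\infty=o(\lambda^{-a-2})$ and $|G*\delta_\lambda|_\infty=o(\lambda^{-a})$. Hence $\lambda^{a+2}f(\lambda\,\cdot)\to F$ and $\lambda^au(\lambda\,\cdot)\to H$ uniformly on $\operatorname{supp}F$. Recall that $a(p-1)=a+2$. By (12), we can fix $\lambda$ so that (13) holds and
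$$u\neq0\quad\text{and}\quad|f|\le\tfrac12|u|^{p-1}\quad\text{on }\Sigma:=\lambda\operatorname{supp}F\subset D.$$
Outside the compact set $\Sigma$ we have $f=0$.

**Step 3: a coefficient with values $\pm1$.** Constants in this step may depend on $D$ and $u$.

Choose $\eta>0$ such that $|v-u|_{\infty,D}\le\eta$ implies $v\ne0$ and $|f|\le|v|^{p-1}$ on $\Sigma$. Let $\Lambda$ be a Lipschitz bound for all $\mathcal Sf'$ with $|f'|\le(|u|_\infty+\eta)^{p-1}$. The set
$$X=\{v\in C(D):\ |v-u|_{\infty,D}\le\eta,\ \operatorname{Lip}v\le\Lambda\}$$
is compact and convex, and it contains $u|_D$. For $v\in X$ let $\theta_v=f/g(v)$ on $\Sigma$ and $\theta_v=0$ elsewhere. Then $|\theta_v|\le1$ and $\theta_vg(v)=f$.

Divide $D$ into cubes of side $d$. Cut each of them by a hyperplane $x_1=\text{const}$, and let $\chi_v=1$ on the left part and $\chi_v=-1$ on the right part. Place the cut so that $\chi_v$ and $\theta_v$ have the same integral over that cube. The map $v\mapsto\chi_v$ is continuous into $L^2(D)$.

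For $\varphi\in H^1(\mathbb R^N)$, Poincaré's inequality on each small cube gives
$$\Big|\int_D(\chi_v-\theta_v)\,g(v)\varphi\Big|\le Cd\int_D|\nabla(g(v)\varphi)|\le C'd\,\|\varphi\|_{H^1},$$
uniformly in $v\in X$. By (11), the map $\mathcal T v=\mathcal S(\mathbf 1_D\chi_vg(v))$ satisfies $\|\mathcal Tv-u\|_{H^1}\le C'd$. Also $\operatorname{Lip}\mathcal Tv\le\Lambda$.

For functions with a common Lipschitz bound, convergence in $L^2(D)$ implies uniform convergence. So for small $d$, the map $v\mapsto\mathcal Tv|_D$ sends $X$ continuously into $X$. By Schauder's theorem it has a fixed point $v$. Then $u_d=\mathcal Tv$ solves
$$-\Delta u_d+u_d=Q\,g(u_d),\qquad Q=\chi_v\text{ on }D,\quad Q=-1\text{ on }D^c.$$
The set $\{Q=1\}$ is a finite union of boxes in $D$.

As $d\to0$, $u_d\to u$ in $H^1$. Outside $D$ the difference solves $(-\Delta+1+W)(u_d-u)=0$ with $0\le W\in L^\infty$. The proof of (6), with $\varepsilon=1$, therefore applies to $u_d-u$. It follows that $u_d\to u$ in $W^{1,s}$ for $1\le s\le2$, and in $L^s$ for $1\le s\le p$. Since $N/a<p$, this covers the pair $(j,q)$. For small $d$, the bounds (13) thus hold for $u_d$ up to a factor $2$. $\square$

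By Theorem 1, these solutions change sign when $D$ is small.

## 6. Proof of Theorem 4

We show that $u_n$ is bounded on all cores but one, and then absorb those cores into the potential.

The second-order condition for the minimizer $u_n$ says that the quadratic form
$$\mathcal H(\varphi)=\|\varphi\|_n^2-(p-1)\int Q_nu_n^{p-2}\varphi^2$$
is nonnegative on the $\|\cdot\|_n$-orthogonal complement of $u_n$. So $\mathcal H$ cannot be negative on two functions with disjoint supports.

For $z\in Z$ let $\xi_z$ be a translate of a fixed cutoff, equal to $1$ on $B_R(z)$ and supported in $B_{2R}(z)$. By (4), $u_n\le C$ on $B_{2R}(z)\setminus B_R(z)$, uniformly in $z$. By (3),
$$\mathcal H(\xi_zu_n)=-(p-2)\|\xi_zu_n\|_n^2+(p-1)\int|\nabla\xi_z|^2u_n^2\le C-(p-2)\|\xi_zu_n\|_n^2 .$$
Hence there is $z_n\in Z$ such that $\|u_n\|_{H^1(B_R(z))}\le C$ for all $z\ne z_n$. Since $p$ is subcritical, local regularity gives $u_n\le C$ on $B_{R/2}(z)$ for these $z$.

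Let $Y_n=\bigcup_{z\ne z_n}B_{r_n}(z)$, and define
$$\widetilde V_n=V_n-\mathbf 1_{Y_n}Q_nu_n^{p-2},\qquad\widetilde Q_n=\mathbf 1_{\Omega\setminus Y_n}Q_n .$$
Then $u_n$ solves $(P_n)$ with these coefficients, and $\widetilde V_n$ is uniformly bounded. Moreover,
$$\int_{Y_n}v^2\le Cr_n^{N(1-2/p)}\sum_{z}\|v\|^2_{H^1(B_R(z))}=o(1)\,\|v\|_{H^1}^2 .$$
So $\widetilde V_n$ satisfies (V) with a larger $K$.

After translating $z_n$ to $0$, the coefficient $\widetilde Q_n$ satisfies (Q). It also satisfies (U) if (U$_Z$) holds. Thus Theorem 1 applies. If $Q_n\ge\delta$ on a ball of radius $\delta r_n$, then (9) follows from the minimality of $u_n$ for the original problem, so Section 4 applies too.

In the periodic case, ground states exist by [5, Theorem 1.1] for $N\ge2$. Items 1 and 2 follow from Theorem 1 and the remark after its proof.

For item 3, estimate (10) gives
$$U_n(y)\asymp\Phi_1(|y|),\qquad|\nabla U_n(y)|\le C\,\frac{\Phi_1(|y|)}{1+|y|}\qquad(|y|\le R_1/r_n).$$
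By elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution $U\asymp\Phi_1$ of the limit equation. In particular $U>0$. The two majorants belong to $L^p$ and $L^2$ respectively, because $b\ge a$ and $ap=2a+2>N$. Finally, Lemma 5(a) gives
$$\int_{|y|>R_1/r_n}\big(|\nabla U_n|^2+U_n^p\big)\le Cr_n^{2a+2-N}\to0 .$$
Dominated convergence completes the proof. $\square$
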